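\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\mC}{\mathbb C}
\newcommand{\mG}{\mathbb G}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Smooth surfaces, their lines and rational bitangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corvaja and Zucconi proved that a smooth quartic surface without lines has only finitely many bitangents over a given number field. We study arbitrary smooth surfaces of degree $d\geq4$. Every smooth quartic has only finitely many integral bitangents, and its double solid has finitely many lines over every number field if and only if no four lines of the quartic are concurrent.

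Using the recently announced Bombieri--Lang theorem, we show that the same criterion governs the rational bitangents of a quartic with at most six lines. We also show that all but finitely many rational bitangents have rational contact points, if $d\geq5$ or if $d=4$ and there are at most seven lines. The number seven is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The result}

In \cite[Theorem B]{CZ}, Corvaja and Zucconi proved that a smooth quartic surface $X\subset\mP^3$ over a number field $\kappa$ has only finitely many bitangents defined over $\kappa$, provided that $X$ contains no line. They lift the rational points of the surface $S$ of bitangents to an irregular double cover and apply Faltings' theorem. They also observe that the conclusion fails for Schur's quartic, which has $64$ lines. The purpose of this paper is to find what remains true when $X$ contains lines, or has higher degree.

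Let $X=(F=0)$ be a smooth surface of degree $d\geq4$. A line $l$ is a \emph{bitangent} if $F_{|l}$ is divisible by the square of a non-zero quadratic form. This includes the lines of $X$, which we always count over the algebraic closure. For $l\not\subset X$, the multiple zeros of $F_{|l}$ are the \emph{contact points} of $l$. The bitangents form a closed subset $S$ of the Grassmannian. We call an irreducible curve in $S$ \emph{special} if its geometric genus is at most one.

A \emph{star point} of a quartic is a point through which four of its lines pass. The tangent lines at such a point form a special curve, which we call a \emph{star pencil}.

Suppose that $F$ has coefficients in $\sO_\kappa$, and let $T$ be a finite set of primes. A bitangent $l$ defined over $\kappa$ is \emph{$T$-integral} if there is no prime outside $T$ modulo which $l$ lies on $X$. Our first theorem makes no assumption on the lines of $X$.

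\begin{bigthm}\label{A}
Let $X=(F=0)$ be a smooth quartic surface over a number field $\kappa$.
\begin{enumerate}[label=\rm(\arabic*)]
\item For every $T$, there are only finitely many $T$-integral bitangents to $X$.
\item All but finitely many lines of the double solid $Q\colon w^2=F$ which are defined over $\kappa$ lie over star pencils. The threefold $Q$ has finitely many lines over every finite extension of $\kappa$ if and only if $X$ has no star point.
\end{enumerate}
\end{bigthm}

If $X$ contains no line, then the same holds for almost all its reductions, so that (1) contains \cite[Theorem B]{CZ}. In that case (2) is also known; see \cite{CZ} and \cite[Corollary 8.11]{Gao}.

The double cover used in \cite{CZ} is ramified over the lines of $X$. When there are lines, the Chevalley--Weil theorem therefore does not apply to all rational bitangents. In its place we use the following statement.
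\begin{itemize}[leftmargin=3.5em]
\item[(BL)] \emph{The rational points of a geometrically integral projective surface of general type over a number field are not Zariski dense.}
\end{itemize}
This is the Bombieri--Lang conjecture for surfaces. It is a case of Theorem C(i) of the recent preprint \cite{OAI} (see also \cite[\S2]{Des}), and another proof has been announced by Alp\"oge and a collaborator (see \cite[\S1.4]{Tur}). We take it as a black box. It is used in Theorem~\ref{B} and nowhere else.

\begin{bigthm}\label{B}
Let $X\subset\mP^3$ be a smooth surface of degree $d\geq4$ over a number field $\kappa$. Granting {\rm(BL)}, the following hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item The Zariski closure of $S(\kappa)$ is a finite union of points and special curves.
\item Suppose that $d\geq5$, or that $d=4$ and $X$ contains at most seven lines, or that $d=4$ and the lines of $X$ are pairwise disjoint. Then all but finitely many bitangents defined over $\kappa$ have all their contact points in $X(\kappa)$.
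\item Suppose that $d=4$ and that $X$ contains at most six lines. Then all but finitely many bitangents defined over $\kappa$ belong to a star pencil. Hence $X$ has finitely many bitangents over every finite extension of $\kappa$ if and only if it has no star point.
\end{enumerate}
\end{bigthm}

Bitangents were considered in \cite{CZ} as a possible source of quadratic points on $X$. By (2), they produce only finitely many non-rational points on every smooth surface of degree at least five. One cannot ask for finitely many bitangents in this generality: in every degree, a tangent plane section with a point of multiplicity at least four gives a pencil of them.

Statement (BL) does not say which curves carry the rational points, and most of our work goes into locating them. For quartics the result is the following. It extends \cite[Theorem C]{CZ}, which is the absence of special curves when $N=0$, and our proof does not use that theorem.

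\begin{bigthm}\label{C}
Let $X$ be a smooth complex quartic surface containing exactly $N$ lines.
\begin{enumerate}[label=\rm(\arabic*)]
\item The surface $S$ is irreducible and of general type, and its minimal model has $c_1^2=360-N$ and $c_2=192+N$. There are finitely many special curves, each of degree at most $4380$.
\item A special curve which is not a star pencil has at least seven distinct lines of $X$ among its members. It has at least eight, unless it consists of the tangent lines to a curve on $X$.
\end{enumerate}
\end{bigthm}

The proofs go as follows. Each contact point of a moving bitangent defines a twisted differential form on the parameter space. These are the forms which define the developables of a congruence in classical focal theory; see \cite{ABT} for that theory, and \cite{ABT,KL} for the geometry of $S$ when $d\geq5$. Their degrees show that $S$ is of general type for $d\geq5$, and divide the special curves into three types. When $d=4$ we follow their zeros at the lines of $X$ and conclude by intersection theory on the K3 surface. For the double solid we build on Tikhomirov \cite{T} and Welters \cite{W}. The arithmetic of Theorem~\ref{A} follows the plan of \cite{CZ}.

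The next example, verified in Section~\ref{sec:ex}, shows that ``seven'' in Theorem~\ref{B}(2) and ``eight'' in Theorem~\ref{C}(2) are optimal.

\begin{example}
Let $\phi(x)$ and $\psi(y)$ be binary quartic forms over $\mQ$ with distinct rational zeros $a_i$, respectively $b_i$, for $i\in\mathbb Z/4$. Suppose that the two sets of zeros are not projectively equivalent. Let $\chi(x,y)\neq0$ be a rational form of bidegree $(2,2)$ vanishing at the eight points $(a_i,b_i)$, $(a_i,b_{i+1})$. For every sufficiently small rational $\epsilon\neq0$, the quartic
\[
X_\epsilon\colon\quad \phi(x)+2\epsilon\chi(x,y)+\psi(y)=0
\]
is smooth, has exactly eight lines and has no star point. Over a suitable number field it has infinitely many rational bitangents whose contact points are not rational.
\end{example}

Thus Theorem~\ref{B}(3) also fails for eight lines. We do not know whether it holds for seven; the only possible obstruction is a special curve of tangent lines passing through all seven. We do not give a complete list of the special curves on quartics with more lines.

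\section{The surface of bitangents}

In this section $X=(F=0)$ is a smooth complex surface of degree $d\geq4$ in the space $\mP^3$ of one-dimensional subspaces of $V=\mC^4$, and $h$ is its hyperplane class. Recall that $X$ contains finitely many lines and that its Gauss map is finite. In particular, its plane sections are reduced. On the Grassmannian $\mG$ of lines we have the sequence
\[
0\longrightarrow\sU\longrightarrow V\otimes\sO_\mG\longrightarrow\sQ\longrightarrow0
\]
and the Pl\"ucker class $H=c_1(\sU^\vee)$. We use the same letters for their pull-backs.

\subsection{Contact forms}

Let $W$ be a smooth projective variety and $f\colon W\to\mG$, $w\mapsto l_w$, a morphism. Let $\pi\colon W'\to W$ be surjective and generically finite, with $W'$ smooth and projective. A \emph{contact map} is a morphism $p\colon W'\to X$ such that
\[
p(w)\in l_{\pi(w)}\subset T_{p(w)}X\qquad\text{for all } w\in W'.
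\]
For a suitable $W'$, all the contact points of the general line $l_w$ are given by contact maps.

The point, the line and the tangent plane define subbundles
$\sP\subset\sU\subset\sT\subset V\otimes\sO_{W'}$, with $\sP=p^*\sO_X(-1)$ and $(V\otimes\sO_{W'})/\sT=p^*\sO_X(d-1)$. We view the differential of $f$ as a map $df\colon\sU\to\sQ\otimes\Omega^1_W$, which sends a local section $u$ to $du$ modulo $\sU$. Since $F$ vanishes on $\sP$, the pull-back of $df$ maps $\sP$ into $(\sT/\sU)\otimes\pi^*\Omega^1_W$; it suffices to check this where $\pi$ is \'etale. This restriction is the \emph{contact form}
\begin{equation}\label{sigma}
\sigma_p\in H^0\bigl(W',\pi^*\Omega^1_W\otimes\sO(H-(d-2)p^*h)\bigr).
\end{equation}

If $p_1\neq p_2$ are contact maps, we write $\sP_i,\sT_i,\sigma_i$ for the corresponding objects. The map $\sP_1\otimes\sP_2\to\det\sU$ vanishes on an effective divisor
\begin{equation}\label{Bdiv}
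B\sim p_1^*h+p_2^*h-H,
\end{equation}
supported where $p_1=p_2$. Outside $B$ we have $\sU=\sP_1\oplus\sP_2$, so that $df$ is given by the pair $(\sigma_1,\sigma_2)$.

\subsection{Families of dimension two}

We first recall a classical fact.

\begin{lem}\label{arc}
Let $\gamma$ be a non-constant holomorphic arc on $X$. If each tangent line of $\gamma$ meets $X$ with multiplicity at least four at the corresponding point, then $\gamma$ is contained in a line.
\end{lem}

\begin{proof}
Lift $\gamma$ to $V$, and write $[u_1,\dots,u_j]$ for the value of the polar form of $F$ at $(u_1,\dots,u_j,\gamma,\dots,\gamma)$. By assumption $[\gamma']=[\gamma',\gamma']=[\gamma',\gamma',\gamma']=0$. Differentiating the first two equations gives $[\gamma'']=[\gamma',\gamma'']=0$. Differentiating $[\gamma'']=0$ then gives $[\gamma''']=0$. So $\gamma,\gamma',\gamma'',\gamma'''$ all lie in the tangent plane. If the arc is not in a line, the first three generically span this plane, which is therefore constant. This contradicts the finiteness of the Gauss map.
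\end{proof}

\begin{prop}\label{gt}
We have $\dim S\leq2$. If $d\geq5$, every two-dimensional component of $S$ is of general type.
\end{prop}

\begin{proof}
Let $W$ be a resolution of a component of dimension at least two.

Suppose that the general $l_w$ has only one contact point; its multiplicity is then at least four. At most two lines meet $X$ with multiplicity at least three at a given point, unless the differential of the Gauss map vanishes there. This happens at finitely many points, and each of them accounts for only a pencil of lines. Hence the contact point defines a dominant, generically finite map $W\dashrightarrow X$. A local inverse gives a field of directions on an open subset of $X$, whose integral curves are lines by Lemma~\ref{arc}. This is impossible.

So there are two distinct contact maps on some $W'$. Since $f$ is generically an immersion, $\sigma_1$ and $\sigma_2$ generically span $\pi^*\Omega^1_W$. Thus $\dim W=2$ and $\sigma_1\wedge\sigma_2\neq0$. By \eqref{sigma} and \eqref{Bdiv}, the class
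\[
\pi^*K_W-(d-4)H-(d-2)B
\]
is effective. As $H$ is big, $K_W$ is big for $d\geq5$.
\end{proof}

\subsection{The three types of special curves}

Let $f\colon C\to S$ be the normalisation of a special curve, of genus $g\leq1$ and degree $e=\deg f^*H$. Let $\pi\colon C'\to C$ be the cover whose function field is generated by the contact points of the generic line, and let $\delta$ be its degree.

\begin{prop}\label{types}
One of the following holds.
\begin{enumerate}
\item[\rm(H)] The general line has a single contact point, of multiplicity at least four.
\item[\rm(D)] It has exactly two, with $\sigma_1=0$ and $\sigma_2\neq0$.
\item[\rm(E)] It has exactly two, $d=4$, $g=1$, $B=0$, and $\sigma_1,\sigma_2$ vanish nowhere.
\end{enumerate}
In cases {\rm(H)} and {\rm(D)} we have $C'=C$, and the contact maps are defined over any field of definition of $X$ and of the curve.
\end{prop}

\begin{proof}
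Suppose that two distinct contact maps have non-zero forms $\sigma_1,\sigma_2$. By \eqref{sigma} and \eqref{Bdiv}, their total number of zeros is
\[
2\delta(2g-2)-(d-4)\delta e-(d-2)\deg B.
\]
This is non-negative, which gives (E).

Otherwise at most one contact form is non-zero. Also at most one is zero, because $df\neq0$. This gives (H) or (D). The vanishing of a contact form is a Galois invariant condition, so each contact point of the generic line is then rational over the function field of $C$.
\end{proof}

\begin{lem}\label{dev}
In case {\rm(D)}, the map $p_2$ is birational onto a curve which is not a line, and the $l_t$ are the tangent lines to the curve $p_1(C)$.
\end{lem}

\begin{proof}
The map $p_2$ is not constant, since $\sigma_2\neq0$. Let $\theta(t)\in V^\vee$ be a local equation of $T_{p_2(t)}X$. The Gauss map is finite, so $\theta$ and $\theta'$ are independent for general $t$.

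Since $\sigma_1=0$, the derivative of a local section $u$ of $\sU$ lies in $\sT_2$. From $\theta(u)=\theta(u')=0$ we get $\theta'(u)=0$. Hence $l_t=(\theta=\theta'=0)$ for general $t$. So $l_t$ is determined by the point $p_2(t)$ of the curve $p_2(C)$, and $p_2$ is birational. If $p_2(C)$ were a line, then $\theta$ and $\theta'$ would vanish on it and $l_t$ would be constant.

If $p_1$ were constant, all the $l_t$ would lie in one plane. This plane would be $\sT_2$, which is generically spanned by the sections of $\sU$ and their derivatives; but $\sT_2$ is not constant. So $p_1(C)$ is a curve, and $\sigma_1=0$ says that $l_t$ is its tangent line.
\end{proof}

\section{The quartic double solid}

In this section $d=4$, and $N$ is the number of lines on $X$. By the theorem of Segre \cite{Seg} and Rams--Sch\"utt \cite{RS}, we have $N\leq64$.

\subsection{Lines of the quartic double solid}

A line of $Q\colon w^2=F$ is a curve mapping isomorphically onto a line $l\subset\mP^3$. It has an equation $w=q$, where $q$ is a quadratic form on $l$. The lines are thus parametrized by the scheme
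\[
\Sigma=\{(l,q)\mid q^2=F_{|l}\},
\]
which is the zero scheme of a section of $\Sym^4\sU^\vee$ on the total space of $\Sym^2\sU^\vee$. The projection $\Sigma\to\mG$ is finite with image $S$, and its fibres are the orbits of $\iota(l,q)=(l,-q)$.

We use the following result of Welters \cite[pp.~41--45]{W} (see also \cite[\S3]{CZ}, where $\Sigma$ is called $S_X$): \emph{if $N=0$, then $\Sigma$ is a smooth connected surface with irregularity $10$, $p_g=101$ and $c_2=384$.} In that case $\chi(\sO_\Sigma)=92$ and $K_\Sigma^2=720$.

Let $l=(x_2=x_3=0)$. The nearby lines are $x_2=\alpha_1$, $x_3=\alpha_2$, with $\alpha_i$ linear forms in $x_0,x_1$. On such a line $F$ restricts to
\begin{equation}\label{local}
F_{|l}+\alpha_1A_1+\alpha_2A_2+O(|\alpha|^2),
\end{equation}
where the binary cubics $A_1,A_2$ are the restrictions to $l$ of $\partial F/\partial x_2$ and $\partial F/\partial x_3$. If $l\subset X$, they are coprime because $X$ is smooth, so the map $\alpha\mapsto\alpha_1A_1+\alpha_2A_2$ is injective. The next computation is of a standard kind; compare \cite{T,W}.

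\begin{lem}\label{nodes}
The scheme $\Sigma$ is a surface, smooth except for an ordinary double point at $(L,0)$ for each line $L\subset X$. The coefficients of $q$ generate the maximal ideal of that point.
\end{lem}

\begin{proof}
At a point with $q\neq0$, the equations have differential $(\alpha,r)\mapsto\alpha_1A_1+\alpha_2A_2-2qr$. Since $X$ is smooth at the zeros of $q$, some linear combination $A$ of $A_1,A_2$ is prime to $q$. Every binary quartic is the sum of a multiple of $A$ and a multiple of $q$, so the differential is onto.

At $(L,0)$, the forms $\alpha_1A_1+\alpha_2A_2$ fill a hyperplane $\ker\lambda$ in the space of binary quartics. Four of the five equations express $\alpha$ as a function of $q$ of order at least two. The last one becomes $\lambda(q^2)+O(|q|^4)=0$. The ring $\mC[x_0,x_1]/(A_1,A_2)$ is Gorenstein with socle in degree four, and has no relation in degree two. Hence the ternary quadratic form $\lambda(q^2)$ is non-degenerate.
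\end{proof}

Let $\widetilde\Sigma$ be the blow-up of the nodes, and $R$ the sum of the $N$ exceptional $(-2)$-curves. As $\iota$ acts by $-1$ on the tangent space at each node, its fixed locus on $\widetilde\Sigma$ is $R$. So $\widetilde S=\widetilde\Sigma/\iota$ is smooth and maps birationally to $S$. The double cover $\tau\colon\widetilde\Sigma\to\widetilde S$ is branched along a divisor $E$ with $\tau^*E=2R$.

\begin{prop}\label{inv}
The surface $\widetilde\Sigma$ is irreducible, of irregularity at least $10$. The canonical class $K$ of $\widetilde S$ is nef, and
\[
K\equiv3H-\tfrac12E,\qquad K^2=360-N,\qquad c_2(\widetilde S)=192+N.
\]
\end{prop}

\begin{proof}
Let $F$ vary over all smooth quartic forms. By Lemma~\ref{nodes}, the surfaces $\Sigma$ are normal local complete intersections of the expected dimension, so they form a proper flat family with reduced fibres. By adjunction, $K_\Sigma=(-4-3+10)H=3H$.

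Welters' result and semicontinuity now show that every $\Sigma$ is connected, hence irreducible, with $h^1(\sO_\Sigma)\geq10$, $\chi(\sO_\Sigma)=92$ and $K_\Sigma^2=720$. Resolving nodes does not change these numbers. Therefore $c_2(\widetilde\Sigma)=384$ and $c_2(\widetilde S)=(384+2N)/2$. Moreover $\tau^*K=3H-R$, so $K^2=(720-2N)/2$.

By the last assertion of Lemma~\ref{nodes}, $q$ defines a subbundle $\sO(R)\subset\Sym^2\sU^\vee$ on $\widetilde\Sigma$. The quotient is globally generated and has determinant $3H-R$. Hence $K$ is nef.
\end{proof}

\subsection{Special curves and the lines of the quartic}

We keep the notation of Proposition~\ref{types}; now $\delta\leq2$. For $t\in C$, let $m_t$ be the order of vanishing at $t$ of the section $F_{|l_t}$ of $\Sym^4\sU^\vee$. Sums over $t$ below run over the points with $m_t>0$. For a line $L\subset X$ put $m_L=\sum_{l_t=L}m_t$, and set
\[
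\Lambda=\sum_Lm_LL,\qquad M=\deg\Lambda,\qquad n=\#\{L\mid m_L>0\},\qquad s=\#\{t\mid m_t=1\}.
\]
Put $\Gamma_i=p_{i*}C'$ and $k_i=\deg\Gamma_i$, with $p_1=p_2$ in case (H).

\begin{lem}\label{basic}
\begin{enumerate}[label=\rm(\alph*)]
\item If $m_t>0$, then $df$ vanishes at $t$ to order $m_t-1$.
\item If $p_i(C')\not\subset L$, then $\Gamma_i\cdot L\geq\delta m_L$.
\item On $X$ we have $\delta e\,h\sim2\Gamma_1+2\Gamma_2+\delta\Lambda$. In particular $4\delta e=2k_1+2k_2+\delta M$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $l_t=L$. The linear term of \eqref{local} is injective, so $\alpha$ vanishes at $t$ to order exactly $m_t$. This gives (a). It also gives (b), because the equations $x_2,x_3$ of $L$ take the values $\alpha_1(p_i),\alpha_2(p_i)$ at $p_i$.

For (c), consider the ruled surface $\mP(\sU)\to C'$ and its map $\nu$ to $\mP^3$. The push-forward of its fundamental class is $\delta e$ times the class of a plane. The divisor $\nu^*X$ is twice the sum of the sections $p_1,p_2$, plus the fibres over $\pi^*\sum m_t\,t$. Now apply the projection formula for intersection with the Cartier divisor $X$, which holds in the Chow group of $X$.
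\end{proof}

We recall that an irreducible curve on a K3 surface has non-negative square, unless it is smooth and rational, in which case its square is $-2$. We also use the inequality $n\sum m_L^2\geq M^2$.

\begin{prop}\label{count}
If the special curve is not a star pencil, then $s>4-4g$. Moreover $n\geq8$ in cases {\rm(E)} and {\rm(H)}, and $n\geq7$ in case {\rm(D)}. In case {\rm(E)} we also have $\Lambda^2\geq0$.
\end{prop}

\begin{proof}
\emph{Case} (E). Since $B=0$, we have $k_1+k_2=\delta e$ and so $M=2e$. The contact forms have no zeros, so all $m_t\leq1$ by Lemma~\ref{basic}(a). Thus $s=2e>0=4-4g$.

The cover $\pi$ is \'etale, as $p_1$ and $p_2$ would agree at a ramification point. So $C'$ has genus one. Each $p_i$ is unramified because $\sigma_i$ has no zeros, and hence its image is not a smooth rational curve. Therefore $D=(\Gamma_1+\Gamma_2)/\delta$ has $D^2\geq0$ and $\deg D=e$. From $\Lambda\equiv eh-2D$ we obtain $\Lambda^2=4D^2\geq0$, and
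\[
e^2\geq e^2-2D^2=D\cdot\Lambda\geq2\sum m_L^2\geq\frac{8e^2}{n}.
\]
Hence $n\geq8$.

\smallskip
\emph{Case} (H). We drop the indices. If $p$ is constant, the $l_t$ are the tangent lines at $p$, and the tangent plane section has multiplicity four there. Being reduced, it consists of four distinct lines, and the curve is a star pencil.

So $p$ is not constant. Then $\sigma_p\neq0$: otherwise the $l_t$ would be the tangent lines to $p(C)$, and Lemma~\ref{arc} would make them constant. The number of zeros of $\sigma_p$ is
\[
z=2g-2+e-2k.
\]
Lemma~\ref{basic} gives $M=4(e-k)$ and $z\geq\sum(m_t-1)$. Hence
\[
s\geq\sum(4-3m_t)\geq4k+8-8g>4-4g.
\]

Write $\Gamma=\mu\Gamma_0$ with $\Gamma_0$ integral. Suppose first that $\Gamma_0$ is a line. Then $m_L\leq\mu$ for $L\neq\Gamma_0$ by Lemma~\ref{basic}(b). Intersecting $eh\sim4\Gamma+\Lambda$ with $\Gamma_0$ gives $0<e\leq-8\mu+n\mu$, so $n>8$.

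If $\Gamma_0$ is not a line, then
\begin{equation}\label{hyp}
ek-4\Gamma^2=\Gamma\cdot\Lambda\geq\sum m_L^2\geq\frac{16(e-k)^2}{n}.
\end{equation}
From $z\geq0$ we get $e\geq2k$, so $(e-k)^2\geq ek/2$. When $\Gamma^2\geq0$, this and \eqref{hyp} give $n\geq8$. Otherwise $\Gamma_0$ is smooth and rational, and $\Gamma^2=-2\mu^2$. The form $\sigma_p$ vanishes on the ramification divisor of $C\to\Gamma_0$. So $z\geq2g-2+2\mu$, that is, $e\geq2k+2\mu$. Since $e,k\geq\mu$,
\[
(e-k)^2\geq\Bigl(\frac e2+\mu\Bigr)(k+2\mu)\geq\frac{ek+8\mu^2}{2},
\]
and again \eqref{hyp} gives $n\geq8$.

\smallskip
\emph{Case} (D). Here $df$ factors through $\sU/\sP_1$, and $\sigma_2$ is its composite with the map $\sP_2\to\sU/\sP_1$, whose divisor is $B$. Counting the zeros of $\sigma_2$, we find
\[
2g-2+e-2k_2\geq\deg B+\sum(m_t-1).
\]
By \eqref{Bdiv} and Lemma~\ref{basic}(c) we have $e-\deg B=M/2$. Therefore
\begin{equation}\label{devineq}
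s\geq\sum(2-m_t)\geq4k_2+4-4g>4-4g.
\end{equation}

By Lemma~\ref{dev}, $\Gamma_2$ is an integral curve of geometric genus $g$ and degree $k_2\geq2$. Suppose that $n\leq6$, and put $P=4h-\sum_{m_L>0}L$. Then
\[
P^2\geq64-10n>0,\qquad P\cdot h=16-n>0,
\]
so $P$ lies in the positive cone. By Lemma~\ref{basic}(b) and \eqref{devineq},
\[
j:=-P\cdot\Gamma_2\geq M-4k_2\geq4-4g\geq0.
\]
The Hodge index theorem then excludes $\Gamma_2^2\geq0$. Hence $\Gamma_2^2=-2$, $g=0$ and $j\geq4$.

The class $P'=P-j\Gamma_2$ satisfies $P'^2=P^2$ and $P\cdot P'>0$, so it also lies in the positive cone. A second application of the Hodge index theorem gives
\[
8-n\geq16-n-jk_2=P'\cdot h\geq2\sqrt{64-10n}.
\]
Thus $n^2+24n\geq192$, which is false for $n\leq6$.
\end{proof}

\begin{cor}\label{fano}
The irreducible curves of geometric genus at most one in $\Sigma$ are exactly the inverse images of the star pencils. They have genus one.
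\end{cor}

\begin{proof}
Such a curve lies over a special curve $C$. Over the function field of $C$ write $F_{|l}=c\,q_0^2$. The inverse image of $C$ is birational to the double cover defined by $\sqrt c$, which is branched at the points where $m_t$ is odd. For a star pencil we have $g=0$ and $M=n=4$, so this cover has genus one. In the other cases it has more than $4-4g$ branch points. It is then irreducible, of genus at least two by the Riemann--Hurwitz formula.
\end{proof}

\subsection{Special curves -- Proof of Theorem~\ref{C}}

Part (2) follows from Proposition~\ref{count} and Lemma~\ref{dev}.

By Proposition~\ref{inv} and $N\leq64$, the surface $\widetilde S$ is minimal of general type, with $K^2-c_2=168-2N>0$. By Bogomolov's theorem \cite{Bog}, such a surface has finitely many curves of geometric genus at most one.

For the degree we use Miyaoka's inequality \cite[Theorem 1.3]{Miy}: an irreducible curve $C$ of geometric genus $g$ on a smooth projective surface of non-negative Kodaira dimension satisfies, for $0\leq\beta\leq1$,
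\[
\frac{\beta^2}{2}(C^2+3K\cdot C-6g+6)-2\beta(K\cdot C-3g+3)+3c_2-K^2\geq0.
\]
Apply this to the strict transform in $\widetilde S$ of a special curve, and put $y=K\cdot C+3-3g$. By the Hodge index theorem the first bracket is at most $y^2/K^2+3y$. Either $y<2K^2\leq720$, or we may take $\beta=2K^2/y$ and obtain
\[
y\leq\frac{2(K^2)^2}{K^2-c_2}=\frac{(360-N)^2}{84-N}\leq\frac{296^2}{20}<4381.
\]
Finally, the zero scheme of $F_{|l}=q^2$ on $\widetilde S$ is $E$. So $E\cdot C=M\leq4e$, and $y\geq K\cdot C=3e-M/2\geq e$. \qed

\begin{rmk}
By McQuillan's theorem \cite{McQ}, every entire curve on a surface of general type with $c_1^2>c_2$ lies in an algebraic curve. So if $N\leq6$ and $X$ has no star point, then $S$ contains no entire curve, and it is Kobayashi hyperbolic by Brody's theorem.
\end{rmk}

\section{Proof of Theorem~\ref{A}}

We use two theorems of Faltings. A curve of genus at least two has finitely many points over a number field \cite{F1}. A subvariety of an Abelian variety over a number field whose rational points are dense is a translate of an Abelian subvariety \cite{F2}.

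We begin with (2). The Albanese image of $\widetilde\Sigma$ has dimension at most two, and it generates an Abelian variety of dimension at least ten by Proposition~\ref{inv}. Hence $\Sigma(\kappa)$ is not dense. Every curve in its closure has genus at most one, and so lies over a star pencil by Corollary~\ref{fano}. Conversely, a star point gives a curve of genus one in $\Sigma$, which has infinitely many points over some finite extension of $\kappa$.

For (1) we are free to enlarge $\kappa$ and $T$. We may thus assume that all the lines of $X$ are defined over $\kappa$, and that the ring $\sO_T$ of $T$-integers is principal. Let $l$ be a $T$-integral bitangent. In a basis of the corresponding direct summand of $\sO_T^4$, the form $F_{|l}$ has coprime coefficients. By Gauss' lemma $F_{|l}=c\,q^2$, with $q$ defined over $\sO_T$ and $c\in\sO_T^\times$.

The group $\sO_T^\times$ is finitely generated, so the square roots of its elements lie in a single number field $\kappa'$. Hence $l$ lifts to $\Sigma(\kappa')$. By (2), all but finitely many $T$-integral bitangents belong to star pencils.

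There are finitely many star pencils; fix one. After a change of coordinates and a further enlargement of $T$, its plane is $x_3=0$, and there $F$ is a unit times $\prod_{i=1}^4(x_1-r_ix_2)$ with distinct $r_i\in\sO_T$. Take $u,v\in\sO_T$ coprime. If the line $(x_1:x_2)=(u:v)$ is $T$-integral, then $\prod(u-r_iv)\in\sO_T^\times$. By the Thue--Mahler theorem this leaves finitely many $(u:v)$. \qed

\section{Proof of Theorem~\ref{B}}

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Each irreducible component of the closure of $S(\kappa)$ has dense rational points, and so is geometrically irreducible. We have $\dim S\leq2$, and all the two-dimensional components of $S$ are of general type, by Proposition~\ref{gt} for $d\geq5$ and by Theorem~\ref{C} for $d=4$. By (BL), the closure of $S(\kappa)$ has dimension at most one. Its curves are special by \cite{F1}.

\item Under each of the hypotheses there is no special curve of type (E). For $d\geq5$ this is Proposition~\ref{types}. For $d=4$, Proposition~\ref{count} requires at least eight lines and $\Lambda^2\geq0$, whereas a non-zero divisor supported on disjoint lines has negative square.

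So each curve $C$ occurring in (1) has type (H) or (D). By Proposition~\ref{types}, its contact maps are morphisms $C\to X$ defined over $\kappa$. They give all the contact points of $l_t$ for all but finitely many $t$, and for $t\in C(\kappa)$ these points are rational.

\item By Theorem~\ref{C}(2), every special curve is a star pencil, so the first assertion follows from (1). Conversely, a star pencil has infinitely many members over the field of definition of its star point. \qed
\end{enumerate}

\section{A quartic with eight lines}\label{sec:ex}

We now verify the Example. It is a deformation of the surface $X_0\colon\phi(x)+\psi(y)=0$, whose lines are classically known. We denote by $l_{a,b}$ the line joining $(a,0)$ to $(0,b)$. At the point $(ua,vb)$ of this line, the equation of $X_\epsilon$ takes the value
\begin{equation}\label{biquad}
\phi(a)u^4+2\epsilon\chi(a,b)u^2v^2+\psi(b)v^4.
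\end{equation}

\subsection{The form $\chi$}

It exists because forms of bidegree $(2,2)$ have nine coefficients. In $\mP^1\times\mP^1$, call the curves $a=a_i$ rows and the curves $b=b_j$ columns. Each contains two of the eight marked points.

Suppose that $\chi$ vanishes on the row $a_i$. It then has three zeros on each of the columns $b_{i+2},b_{i+3}$, so it vanishes on them. For the same reason it vanishes on the rows $a_{i+1},a_{i+3}$. Vanishing on three rows, it is zero, a contradiction. The same argument applies to columns. Hence $\chi=0$ meets each row and each column transversally, exactly at its two marked points.

\subsection{The lines}

The surface $X_0$ is smooth. A line on it disjoint from the two axes $x=0$ and $y=0$ would be the graph of a projective equivalence between the zeros of $\phi$ and those of $\psi$. So every line meets an axis, say at $(a_i,0)$. It lies in the tangent plane section at that point, which is the union of the four lines $l_{a_i,b_j}$. Thus the lines of $X_0$ are the sixteen $l_{a_i,b_j}$.

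For small $\epsilon$ the surface $X_\epsilon$ is smooth, and each of its lines is close to one of these sixteen. Near each of them there is at most one line of $X_\epsilon$, by the injectivity of the linear term in \eqref{local} and the implicit function theorem. So every line of $X_\epsilon$ is invariant under $(x,y)\mapsto(x,-y)$. The axes are not on $X_\epsilon$, so every line is some $l_{a,b}$.

By \eqref{biquad}, the lines of $X_\epsilon$ correspond exactly to the eight marked points. Two lines $l_{a,b}$ and $l_{a',b'}$ meet only if $a=a'$ or $b=b'$. So each line of $X_\epsilon$ meets just two others, and there is no star point.

\subsection{The bitangents}

By \eqref{biquad}, $l_{a,b}$ is a bitangent whenever $\phi(a)\psi(b)=\epsilon^2\chi(a,b)^2$. Let $Z$ be the blow-up of $\mP^1\times\mP^1$ at the marked points, with total exceptional divisor $\Delta$. The forms $\phi\psi$ and $\chi^2$ define two members of $|-2K_Z|$. The first is the strict transform of the rows and columns, a reduced cycle of eight rational curves. The second is twice the strict transform of $\chi=0$, and is disjoint from the first.

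They therefore span a pencil without base points, with a reduced connected member. For small $\epsilon\neq0$, its member $C$ of equation $\phi\psi=\epsilon^2\chi^2$ is smooth and connected. It has genus one because $K_Z^2=0$, and it is the normalisation of a special curve for $X_\epsilon$.

The contact points are given by $(u/v)^2=-\epsilon\chi/\phi$. On $C$, both $\chi$ and $\phi$ have divisor $\Delta_{|C}$, so $\chi/\phi$ trivialises $\sO_C(-2,2)$. The contact points thus form an \'etale double cover $\pi\colon C'\to C$, which is geometrically connected unless $\sO_C(1,-1)$ is trivial.

Now $H^0(\sO_C(1,-1))$ injects into $H^1(Z,\sO_Z(1,-1)(-C))$, which is Serre dual to $H^1(Z,\sO_Z(1,3)(-\Delta))$. A form of bidegree $(1,3)$ vanishing at the marked points vanishes on all four columns, and so is zero. Since these forms have eight coefficients, the marked points impose independent conditions on them, and the last group vanishes. So $C'$ is geometrically connected, and $C$ has type (E).

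Choose a number field $\kappa_0$ over which $\pi$ is an isogeny of elliptic curves and $C'(\kappa_0)$ is infinite. Apply Hilbert's irreducibility theorem to the composite of $\pi$ with a non-constant map $C\to\mP^1$. It gives an algebraic point $t_0\in C$ whose two preimages are conjugate over $\kappa=\kappa_0(t_0)$. The coset $t_0+\pi(C'(\kappa))$ is infinite and disjoint from $\pi(C'(\kappa))$. All but finitely many of its points are bitangents over $\kappa$ with two conjugate quadratic contact points. \qed

\end{document}
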